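\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title{Forward-backward systems for optimal investment\\ via It\^o's isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horst, Hu, Imkeller, R\'eveillac and Zhang characterized the optimal strategy for a general utility function by a fully coupled forward-backward stochastic differential equation (FBSDE). We deduce their theorem and its converse from one identity, which is a consequence of It\^o's isometry and Fubini's theorem. For utilities on the half-line, the method also removes their integrability and differentiability hypotheses on the optimizer.
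\end{abstract}

\noindent\textbf{AMS Subject Classification}: Primary 60H10, 93E20

\noindent\textbf{JEL Classification}: C61, G11

\section{Introduction}

An investor with utility function $U$, initial capital $x$ and terminal endowment $H$ faces the \textit{control problem}
\begin{equation}\label{eq:problem}
\sup_{\pi}\ \E[U(X^\pi_T+H)],
\end{equation}
where $X^\pi$ is the wealth generated by the strategy $\pi$. \textit{Convex duality} is the usual route to the existence of a maximizer \cite{KS,OZ}. For exponential, power and logarithmic utilities, Hu, Imkeller and M\"uller \cite{HIM} describe the maximizer by a quadratic \textit{backward equation}.

\medskip
For general $U$, Horst, Hu, Imkeller, R\'eveillac and Zhang \cite{HHIRZ} found a description by a coupled \textit{forward-backward system}. Their main theorem concerns utilities on the real line. It says that an optimal strategy yields a solution of the system \cite[Theorems 3.1 and 3.2]{HHIRZ}, and that a solution yields an optimal strategy \cite[Theorem 3.5]{HHIRZ}. It has been extended to continuous semimartingales \cite{ST}, jump diffusions \cite{SST}, price impact \cite{NS} and forward performance criteria \cite{LSZ}. Solvability of the system is studied in \cite{FI,MT}.

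\medskip
The proof in \cite{HHIRZ}, like the recent one in \cite{SST}, expands the product of the marginal utility process and a gains process. Most of the work then goes into showing that the resulting local martingales have mean zero. The converse takes a separate argument, with a change of measure and further estimates under the new measure.

\medskip
In this paper we show that these steps can be left out. Only the expected terminal value of the product is needed, and this is an inner product in $L^2$, which It\^o's isometry evaluates. The resulting formula holds for every admissible direction, so it gives necessity and sufficiency together. The system and the definition of its backward component are those of \cite{HHIRZ}, and the tools are classical. Our contribution is the shorter argument, and the removal of hypothesis (H4) from \cite[Theorem 4.1]{HHIRZ}. We do not revisit the existence results of \cite{HHIRZ}.

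\medskip
Section \ref{sec:prelim} contains the model and the identity. The main theorem is proved in Section \ref{sec:line}. Section \ref{sec:half}, which is not needed for it, treats the half-line. Section \ref{sec:links} compares the argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented natural filtration $(\cF_t)$. The interest rate is zero, and the stock returns satisfy
\[
dS_t=dW_t+\theta_t\,dt
\]
with $\theta$ bounded and predictable. Only the first $d_1$ stocks are traded. For $v\in\R^d$ we write $v=v^\cH+v^\cO$, where $v^\cH$ is the projection on the first $d_1$ coordinates. The drifts of the other stocks never enter the problem, so we take $\theta=\theta^\cH$.

Let $\HH$ denote the predictable processes $h$, scalar or vector valued, with $\E\int_0^T|h_t|^2dt<\infty$. The admissible strategies form the space $\Pi$ of $\R^d$-valued $\pi\in\HH$ with $\pi=\pi^\cH$. Fix $x>0$ and $H\in L^2(\cF_T)$. We call $\pi\in\Pi$ \textit{feasible} if $U(X_T^\pi+H)\in L^1$. As in \cite{HHIRZ}, a strategy is \textit{optimal} if it is a maximizer of \eqref{eq:problem} in the set of feasible strategies. Equalities between integrands hold $d\mathbb P\otimes dt$-a.e.

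\medskip
We recall three standard facts. The last two differ from the ordinary It\^o formula only when $U$ is not $C^3$.

\begin{itemize}
\item[(a)] Every martingale $\alpha$ has a continuous version, with $d\alpha=\beta\cdot dW$ for a predictable $\beta$, and $\beta\in\HH$ if $\alpha_T\in L^2$ \cite[Section V.3]{RY}. If $\alpha_T$ lies in an open interval, so does the whole path, because a nonnegative martingale that hits zero stays there.

\item[(b)] If $dM=\sigma\cdot dW+b\,dt$ and $\varphi$ is $C^1$ on an open interval containing the values of $M$, then
\[
d\langle\varphi(M),W\rangle_t=\varphi'(M_t)\,\sigma_t\,dt .
\]
The bracket is the limit in probability of sums of products of increments. The formula holds because $\Delta\varphi(M)=(\varphi'(M)+o(1))\Delta M$ uniformly along each path, while $\sum|\Delta M||\Delta W|$ is bounded in probability by the Cauchy--Schwarz inequality.

\item[(c)] It\^o's formula holds for $\varphi(M)$ if $\varphi'$ is locally absolutely continuous \cite[VI.1.5 and VI.1.6]{RY}. An everywhere differentiable function with locally integrable derivative is locally absolutely continuous \cite[Theorem 7.21]{Rudin}.
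\end{itemize}

The identity behind our proofs is the following.

\begin{lemma}\label{lem:pair}
Let $\alpha$ be a square integrable martingale with $d\alpha=\beta\cdot dW$. For all $\R^d$-valued $h$ and real-valued $k$ in $\HH$,
\[
\E\left[\alpha_T\left(\int_0^T h_t\cdot dW_t+\int_0^T k_t\,dt\right)\right]
=\E\int_0^T(\beta_t\cdot h_t+\alpha_tk_t)\,dt .
\]
\end{lemma}

\begin{proof}
The terms in $h$ agree by It\^o's isometry. The terms in $k$ agree by Fubini's theorem, since $\alpha_T$ and $k$ are square integrable and $\E[\alpha_Tk_t]=\E[\alpha_tk_t]$ for a.e.\ $t$.
\end{proof}

\section{Utilities on the real line}\label{sec:line}

Here $\pi$ is the vector of amounts invested, so that $X^\pi=x+\int_0^\cdot\pi\cdot dS$. The function $U:\R\to\R$ is strictly increasing and strictly concave. The formulas of \cite{HHIRZ} divide by $U''$, so strict concavity is understood as $U''<0$. The two hypotheses of \cite{HHIRZ} are as follows.

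\medskip\noindent
\textbf{(H1)} $U$ has three derivatives.

\medskip\noindent
\textbf{(H2)} With $\xi:=X_T^{\pi^*}+H$, we have $U'(\xi)\in L^2$. Moreover, for each bounded $h\in\Pi$ and $G:=\int_0^Th\cdot dS$, the random variables
\[
q_\varepsilon:=G\int_0^1U'(\xi+\varepsilon rG)\,dr=\frac{U(\xi+\varepsilon G)-U(\xi)}{\varepsilon},\qquad 0<\varepsilon<1,
\]
are uniformly integrable.

\medskip
Since $\theta$ is bounded, we may take $k=h\cdot\theta$ in Lemma \ref{lem:pair}. For every $h\in\Pi$ this gives
\begin{equation}\label{eq:grad}
\E\left[\alpha_T\int_0^Th_t\cdot dS_t\right]=\E\int_0^Th_t\cdot g_t\,dt,
\qquad\text{where } g:=\beta^\cH+\alpha\theta .
\end{equation}
When $\alpha_T$ is the terminal marginal utility, $g$ is the gradient of the expected utility. We shall see that the FBSDE is the equation $g=0$ in other variables.

\subsection{Characterization}

\begin{theorem}[{\cite[Theorem 3.1]{HHIRZ}}]\label{th:nec}
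Assume (H1). Let $\pi^*$ be optimal and satisfy (H2), and write $X=X^{\pi^*}$. There is a continuous adapted process $Y$ with $Y_T=H$ such that $U'(X+Y)$ is a square integrable martingale and, with $Z_t:=d\langle Y,W\rangle_t/dt$,
\begin{equation}\label{eq:pi}
\pi^*=-\frac{U'}{U''}(X+Y)\,\theta-Z^\cH .
\end{equation}
\end{theorem}

\begin{proof}
Let $\alpha_t:=\E[U'(X_T+H)\mid\cF_t]$, with $\beta$ and $g$ as above. Apply (H2) to the direction $h:=g/|g|$, where $0/0:=0$. Each $q_\varepsilon$ is integrable, so $\pi^*+\varepsilon h$ is feasible and $\E[q_\varepsilon]\le0$. As $\varepsilon\downarrow0$ we have $q_\varepsilon\to\alpha_TG$ a.s. Hence \eqref{eq:grad} and uniform integrability give
\[
\E\int_0^T|g_t|\,dt=\E[\alpha_TG]=\lim_{\varepsilon\downarrow0}\E[q_\varepsilon]\le0 .
\]
Thus $\beta^\cH=-\alpha\theta$.

By (a), $\alpha$ stays in the open interval $U'(\R)$, on which $I:=(U')^{-1}$ has the continuous derivative $1/U''(I)$. Set $Y:=I(\alpha)-X$. Then $Y_T=H$ and $U'(X+Y)=\alpha$, and (b) gives
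\begin{equation}\label{eq:Z}
Z=\frac{\beta}{U''(X+Y)}-\pi^* .
\end{equation}
The $\cH$-component of this equality is \eqref{eq:pi}.
\end{proof}

The backward equation contains an integral of $U^{(3)}$, and in \cite{HHIRZ} it comes from It\^o's formula for $I$. For the next statement only, we therefore read (H1) as including local integrability of $U^{(3)}$, which is automatic for $U\in C^3$. Remark \ref{rem:reg} shows that the integral may otherwise diverge.

\begin{theorem}[{\cite[Theorem 3.2]{HHIRZ}}]\label{th:fbsde}
The triple $(X,Y,Z)$ of Theorem \ref{th:nec} solves
\begin{equation}\label{eq:fbsde}
\left\{
\begin{aligned}
X_t&=x-\int_0^t\left(\frac{U'}{U''}(X_s+Y_s)\,\theta_s+Z_s^\cH\right)\cdot(dW_s+\theta_s\,ds),\\
Y_t&=H-\int_t^TZ_s\cdot dW_s-\int_t^Tf_s\,ds,
\end{aligned}
\right.
\end{equation}
where, with all derivatives of $U$ evaluated at $X+Y$,
\[
f=-\frac12|\theta|^2\frac{U^{(3)}(U')^2}{(U'')^3}-\frac12|Z^\cO|^2\frac{U^{(3)}}{U''}+|\theta|^2\frac{U'}{U''}+Z\cdot\theta .
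\]
\end{theorem}

\begin{proof}
The forward equation is \eqref{eq:pi}. It\^o's formula for $Y=I(\alpha)-X$, together with \eqref{eq:Z}, reads
\[
dY=Z\cdot dW-\left(\frac{U^{(3)}}{2(U'')^3}|\beta|^2+\pi^*\cdot\theta\right)dt .
\]
Substitute $\beta^\cH=-U'\theta$, $\beta^\cO=U''Z^\cO$ and \eqref{eq:pi}. The drift becomes $f$.
\end{proof}

\subsection{Verification}

The converse follows from the same identity \eqref{eq:grad}.

\begin{theorem}[{\cite[Theorem 3.5]{HHIRZ}}]\label{th:suff}
Assume (H1). Let $(X,Y,Z)$ be an adapted solution of \eqref{eq:fbsde} such that $U(X_T+H)\in L^1$, $U'(X_T+H)\in L^2$ and $U'(X+Y)$ is a martingale. Define $\pi^*$ by \eqref{eq:pi}. If $\pi^*\in\HH$, and in particular if $Z\in\HH$ and $-U'/U''$ is bounded, then $\pi^*$ is optimal.
\end{theorem}

\begin{proof}
The forward equation says that $X=X^{\pi^*}$, so $\pi^*$ is feasible. By (b), the square integrable martingale $\alpha:=U'(X+Y)$ has integrand $\beta=U''(X+Y)(\pi^*+Z)$. Hence $g=0$ by \eqref{eq:pi}. For every feasible $\pi$, concavity and \eqref{eq:grad} give
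\[
\E[U(X^\pi_T+H)]-\E[U(X_T+H)]\le\E\left[\alpha_T\int_0^T(\pi_t-\pi_t^*)\cdot dS_t\right]=0 .\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\begin{remark}\label{rem:reg}\upshape
Theorems \ref{th:nec} and \ref{th:suff} used only two continuous derivatives of $U$. To see why Theorem \ref{th:fbsde} needs our reading of (H1), suppose that $U^{(3)}$ is integrable on no neighbourhood of $x$, and that $U'$ grows at most exponentially. Take $d=2$, $d_1=1$ and $\theta=0$. Let $\alpha$ be $U'(x)+W^2$, stopped on leaving a small interval around $U'(x)$, and let $H=I(\alpha_T)-x$. Then $\pi^*=0$ satisfies (H2), and it is optimal because $g=0$. The local time $L^y_T$ of $\alpha$ is continuous in $y$ and positive at $y=U'(x)$. By the occupation times formula, $\int_0^T|f_t|\,dt=\frac12\int|I''(y)|L_T^y\,dy=\infty$ a.s.
\end{remark}

\section{Utilities on the positive half-line}\label{sec:half}

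Now $\pi$ is the vector of proportions invested, so that $dX^\pi=X^\pi\pi\cdot dS$ with $X_0^\pi=x$, and $X^\pi>0$. We take $H\ge0$ and assume the following.

\medskip\noindent
\textbf{(H3)} $U:(0,\infty)\to\R$ has three derivatives, with $U'>0$ and $U''<0$.

\subsection{Characterization}

The next result is proved in \cite[Theorem 4.1]{HHIRZ} under a further hypothesis (H4). That hypothesis asks for square integrability of $X_T^{\pi^*}U'(X_T^{\pi^*}+H)$, uniform integrability of difference quotients, and differentiability of $\varepsilon\mapsto X^{\pi^*+\varepsilon\rho}$ in $L^2$. None of the three is needed if one perturbs the wealth linearly instead of the proportions.

\begin{theorem}\label{th:half}
Assume (H3). Let $\pi^*$ be optimal and write $X=X^{\pi^*}$. There is a continuous adapted process $Y$ with $Y_T=\log\big(U'(X_T+H)/U'(X_T)\big)$ such that $XU'(X)e^Y$ is a martingale and, with $Z_t:=d\langle Y,W\rangle_t/dt$,
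\begin{equation}\label{eq:pihalf}
\pi^*=-\frac{U'(X)}{XU''(X)}\,(Z^\cH+\theta).
\end{equation}
\end{theorem}

\begin{proof}
Put $D:=U'(X_T+H)$. We first show that the terminal wealth $V$ of any feasible strategy satisfies
\begin{equation}\label{eq:foc}
D(V-X_T)\in L^1\quad\text{and}\quad\E[D(V-X_T)]\le0 .
\end{equation}
A convex combination of two wealth processes is the wealth of a strategy in $\Pi$, since its proportions are pointwise convex combinations of theirs. For $0<\varepsilon\le1$, the utility $U(X_T+\varepsilon(V-X_T)+H)$ lies between $U(X_T+H)$ and $U(V+H)$, so it is integrable. By optimality, the quotients
\[
\frac{U(X_T+\varepsilon(V-X_T)+H)-U(X_T+H)}{\varepsilon}
\]
have nonpositive mean. By concavity they increase to $D(V-X_T)$ as $\varepsilon\downarrow0$, and monotone convergence gives \eqref{eq:foc}.

The strategy $0$ is feasible, because $U(x)\le U(x+H)\le U(x)+U'(x)H$. Hence $D(x-X_T)\in L^1$. Since $D\le U'(x/2)+\frac2x|D(x-X_T)|$, both $D$ and $DX_T$ are integrable. Let $\alpha_t:=\E[DX_T\mid\cF_t]>0$, write $d\alpha=\beta\cdot dW$, and set
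\begin{equation}\label{eq:ghalf}
g:=\beta^\cH+\alpha(\theta-\pi^*).
\end{equation}

To show that $g=0$, we again use $h:=g/|g|$. For $n>\alpha_0$ define
\[
N:=\int_0^\cdot h\cdot(dS-\pi^*dt),\qquad
\tau_n:=\inf\{t:|N_t|+\alpha_t\ge n\}\wedge T,\qquad
R_t:=1+\frac{N_{t\wedge\tau_n}}{2n}.
\]
Then $\frac12\le R\le\frac32$. By the product rule, $XR$ is the wealth of the strategy $\pi^*+h\mathbf 1_{[0,\tau_n]}/(2nR)\in\Pi$. For $0<\delta<1$, the terminal wealth $V=\delta x+(1-\delta)X_TR_T$ is that of a feasible strategy, because
\[
U(\delta x)\le U(V+H)\le U(X_T+H)+Dx+DX_T .
\]
Letting $\delta\downarrow0$ in \eqref{eq:foc} gives $\E[\alpha_TN_{\tau_n}]\le0$. Optional stopping and Lemma \ref{lem:pair}, applied to the bounded martingale $\alpha_{\cdot\wedge\tau_n}$, now yield
\[
0\ge\E[\alpha_{\tau_n}N_{\tau_n}]=\E\int_0^{\tau_n}|g_t|\,dt .
\]
Almost surely $\tau_n=T$ for large $n$, so $g=0$.

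Finally set $Y:=\log\alpha-\log(XU'(X))$. It has the required terminal value, and $XU'(X)e^Y=\alpha$. By (b),
\begin{equation}\label{eq:Zhalf}
Z=\frac\beta\alpha-\pi^*-\frac{XU''(X)}{U'(X)}\,\pi^* .
\end{equation}
In view of \eqref{eq:Zhalf}, the equation $g=0$ is equivalent to \eqref{eq:pihalf}.
\end{proof}

\subsection{Verification}

For completeness we include the converse. Its proof is the supermartingale argument of \cite{HHIRZ}, written in the present notation.

\begin{theorem}[{\cite[Theorem 4.2]{HHIRZ}}]
Assume (H3) and that $y\mapsto-U'(y)/(yU''(y))$ is bounded. Let $(X,Y,Z)$, with $X>0$, be an adapted solution of
\[
\left\{
\begin{aligned}
dX&=-\frac{U'}{U''}(X)\,(Z^\cH+\theta)\cdot dS,\\
dY&=Z\cdot dW+\left[|Z^\cH+\theta|^2\left(1-\frac{U^{(3)}U'}{2(U'')^2}(X)\right)-\frac12|Z|^2\right]dt,
\end{aligned}
\right.
\]
with $X_0=x$ and $Y_T=\log\big(U'(X_T+H)/U'(X_T)\big)$. Suppose that $Z\in\HH$, $U(X_T+H)\in L^1$ and $\alpha:=XU'(X)e^Y$ is a martingale. Then \eqref{eq:pihalf} defines an optimal strategy.
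\end{theorem}

\begin{proof}
The assumptions give $\pi^*\in\Pi$ and $X=X^{\pi^*}$. Write $d\alpha=\beta\cdot dW$. Then \eqref{eq:Zhalf} holds by (b), so the process $g$ of \eqref{eq:ghalf} vanishes. For feasible $\pi$, the ratio $R:=X^\pi/X$ satisfies $dR=R(\pi-\pi^*)\cdot(dS-\pi^*dt)$. The drift of $\alpha R$ is therefore $R(\pi-\pi^*)\cdot g=0$. So $\alpha R$ is a positive local martingale, hence a supermartingale. By concavity,
\[
\E[U(X_T^\pi+H)]-\E[U(X_T+H)]\le\E[\alpha_TR_T]-\E[\alpha_T]\le0 .\qedhere
\]
\end{proof}

\section{Links to earlier proofs}\label{sec:links}

\subsection{Variational arguments}

Identity \eqref{eq:grad} is an elementary case of the relation between first variation and adjoint process in the stochastic maximum principle \cite{Bismut,Peng}. For bounded $h$ it appears in the proofs of \cite[Theorem 3.1]{HHIRZ} and \cite[Theorem 3.1]{SST}. Both reach it by integration by parts followed by Burkholder--Davis--Gundy estimates, and then test it with indicators of the sets where $g$ has a given sign. Lemma \ref{lem:pair} replaces the expansion and the estimates, and $g/|g|$ combines their test directions into one.

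For the converse, \cite[Theorem 3.5]{HHIRZ} and \cite[Theorem 3.2]{SST} write $U'(X+Y)$ as a stochastic exponential and apply Girsanov's theorem. They then use the Burkholder--Davis--Gundy inequality again to show that gains are true martingales under the new measure. Here that whole argument is replaced by the case $h=\pi-\pi^*$ of \eqref{eq:grad}. The three proofs in Section \ref{sec:line} thus contain no localization, no maximal inequality and no change of measure.

\subsection{Convex duality}

On the real line, $g=0$ expresses the classical principle that optimal marginal utility is proportional to the density of a martingale measure. Mania and Tevzadze \cite{MT} take this fact from the duality theorem of Owen and \v Zitkovi\'c \cite{OZ} and derive the FBSDE from it. This also gives existence. It relies, however, on the Inada conditions and reasonable asymptotic elasticity, and it uses another class of strategies. It therefore does not give Theorem \ref{th:nec} under the hypotheses above.

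Two devices in the proof of Theorem \ref{th:half} are also known. The first is monotone convergence of concave difference quotients, which is standard. On the real line, uniform integrability has already been replaced by plain integrability in \cite[Proposition 2.1]{SST}, a corrected form of a result of \cite{ST}. The second is the use of the optimal wealth as num\'eraire, under the weight $X_TU'(X_T+H)$. For $H=0$ this is familiar from duality theory; see \cite{KS,KSi}.

\begin{thebibliography}{99}

\bibitem{Bismut} J.-M. Bismut. An introductory approach to duality in optimal stochastic control. \emph{SIAM Rev.}, 20(1):62--78, 1978.

\bibitem{FI} A. Fromm and P. Imkeller. Utility maximization via decoupling fields. arXiv:1711.06033.

\bibitem{HHIRZ} U. Horst, Y. Hu, P. Imkeller, A. R\'eveillac, and J. Zhang. Forward-backward systems for expected utility maximization. \emph{Stochastic Process. Appl.}, 124(5):1813--1848, 2014. Statements and numbering are those of the 2011 preprint arXiv:1110.2713.

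\bibitem{HIM} Y. Hu, P. Imkeller, and M. M\"uller. Utility maximization in incomplete markets. \emph{Ann. Appl. Probab.}, 15(3):1691--1712, 2005.

\bibitem{KS} D. Kramkov and W. Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.}, 9(3):904--950, 1999.

\bibitem{KSi} D. Kramkov and M. S\^irbu. On the two-times differentiability of the value functions in the problem of optimal investment in incomplete markets. \emph{Ann. Appl. Probab.}, 16(3):1352--1384, 2006.

\bibitem{LSZ} G. Liang, Y. Sun, and T. Zariphopoulou. Representation of forward performance criteria with random endowment via FBSDE and its application to forward optimized certainty equivalent. arXiv:2401.00103.

\bibitem{MT} M. Mania and R. Tevzadze. Connections between a system of forward-backward SDEs and backward stochastic PDEs related to the utility maximization problem. arXiv:1801.01011.

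\bibitem{NS} T. Nguyen and M. Stadje. Utility maximization under endogenous pricing. arXiv:2005.04312.

\bibitem{OZ} M. Owen and G. \v Zitkovi\'c. Optimal investment with an unbounded random endowment and utility-based pricing. \emph{Math. Finance}, 19(1):129--159, 2009.

\bibitem{Peng} S. Peng. Backward stochastic differential equations and applications to optimal control. \emph{Appl. Math. Optim.}, 27(2):125--144, 1993.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. 3rd ed., Springer, 1999.

\bibitem{Rudin} W. Rudin. \emph{Real and Complex Analysis}. 3rd ed., McGraw-Hill, 1987.

\bibitem{SST} M. Santacroce, P. Siri, and B. Trivellato. Forward backward SDEs systems for utility maximization in jump diffusion models. \emph{Appl. Math. Optim.}, 89, article 65, 2024. Numbering is that of arXiv:2302.08253.

\bibitem{ST} M. Santacroce and B. Trivellato. Forward backward semimartingale systems for utility maximization. \emph{SIAM J. Control Optim.}, 52(6):3517--3537, 2014.

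\end{thebibliography}
\end{document}
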